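\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\mathrm{Var}\,}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the transition to irregular firing in a network of inhibitory spiking neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A network of $N$ integrate-and-fire neurons, coupled all to all by unreliable inhibitory synapses, is solved rigorously in the limit of weak synapses. The solution covers every scaling $J\propto N^{-\gamma}$, $0<\gamma\le1$, of the synaptic strength. The population fires like a clock, and the interspike intervals of single neurons become independent first passage times of an Ornstein--Uhlenbeck process. There is a sharp transition when the total coupling $K$ reaches $\ell=\frac12\ln(1/J)+\mathrm{const}$. Below it the intervals are narrow and Gaussian. Above it they consist of a dead time and an exponential waiting time, and neurons condense in a Gaussian layer under the threshold. The coefficient of variation and the condensed fraction are both asymptotically $\max(0,1-\ell/K)$. The critical distribution is obtained in closed form. In particular, and contrary to an earlier conclusion, the intervals do not remain broad for $N\to\infty$ at fixed $JN$.
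\end{abstract}

\section{Introduction}

Cortical neurons fire slowly and irregularly, although each of them sums thousands of inputs. The usual explanation is a cancellation of excitation and inhibition which leaves only their fluctuations \cite{vreeswijk}. Random failures of synaptic transmission are another possible source of irregularity \cite{moreno}.

Kinzel \cite{kinzel} isolated this second mechanism in a network of identical, purely inhibitory neurons. From simulations and a diffusion approximation he concluded that the network relaxes to a state of high attention, in which most potentials lie just below threshold. He also concluded that the distribution of interspike intervals stays broad for $N\to\infty$ at fixed total coupling, although the noise vanishes in this limit. The case of two neurons \cite{kestler} and the effect of delays \cite{friedrich} have been studied as well.

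Much has since been proved for neighbouring models. Without noise, the firing map is a contraction \cite{mauroy}. For neurons driven by prescribed Brownian noise, mean-field limits have been derived \cite{delarue,hambly}. Very recently, the inhibitory Fokker--Planck equation with a constant diffusion coefficient was shown to relax exponentially for every coupling strength \cite{bhattacharya,flux}. Couplings stronger than $1/N$ have been treated for units with Poisson spiking or smooth interactions \cite{maclaurin,quininao}. These results do not decide what happens in Kinzel's network. There the noise is produced by the network itself, a finite part of it is shared by all neurons, and its size is comparable to the distance of the potentials from a hard threshold.

In this paper I solve that network for weak synapses, starting from its microscopic dynamics and with no assumption on correlations. I prove the relaxation to the state of high attention and determine the distributions of potentials and intervals, with error bounds which are uniform in the coupling. At fixed coupling the firing turns out to become regular. Irregular firing requires a coupling of about $\frac12\ln N$ or more, and it sets in through a sharp transition.

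Several ingredients are known. The self-consistent diffusion approximation, and the separation of the input noise into a private and a shared part, appear in \cite{brunel-hakim}. Suppression of shared fluctuations by inhibition has been described by linear theories and simulations \cite{mar,tetzlaff}. I use Hilbert's projective metric \cite{birkhoff}, and a comparison of counting functions which comes from particle systems with removal of the extreme particle \cite{carinci}. A contraction at a rate independent of the coupling was obtained for the Fokker--Planck equation in \cite{bhattacharya}. To my knowledge, the contraction of the finite stochastic network, the proof that the corrected diffusion approximation is exact, and the transition are new.

\section{The model}

Between spikes each of the $N$ membrane potentials obeys $\tau\dot V=V_\infty-V$. A neuron which reaches the threshold $\theta<V_\infty$ fires and is reset to $V_r<\theta$. Each other neuron receives the spike independently with probability $p\in(0,1)$, and its potential is then lowered by $J$. Ties are resolved by a fixed rule, and the neurons concerned are processed one after the other.

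I set $\tau=1$ and use the variables
\begin{equation}
x=\frac{V_\infty-V}{V_\infty-\theta},\quad
b=\frac{V_\infty-V_r}{V_\infty-\theta},\quad
j=\frac{J}{V_\infty-\theta},\quad K=pjN .
\end{equation}
Thus $x$ decays as $e^{-t}$, a pulse raises it by $j$, the threshold is at $1$ and the reset is at $b>1$. The simulations of \cite{kinzel} have $N=10^4$, $p=1/2$, $b=20$, $j=0.002$, $K=10$ and $\tau=10$ ms.

Let $t_n$ be the time of the $n$-th spike of the whole network, let $x_i(n)$ be the potentials just before it, and put $X_i=e^{t_n}x_i(n)$. One step of the dynamics reads
\begin{equation}\label{step}
X_i\to
\begin{cases}
b\,a_n&\text{for the neuron with the lowest }X_i,\\
X_i+j\,\xi_{i,n}\,a_n&\text{for the others,}
\end{cases}
\end{equation}
with the amplitude $a_n=\min_iX_i=e^{t_n}$. The transmissions $\xi_{i,n}\in\{0,1\}$ are independent with mean $p$.

I fix $p$, $b$ and an arbitrary $K_0>0$, and consider any sequence of networks with
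\begin{equation}\label{limit}
K\ge K_0,\qquad \eps=j^{1/4}L^3\to0,\qquad\text{where } L=\ln N .
\end{equation}
This implies $N\to\infty$ and includes $j\propto N^{-\gamma}$ for all $0<\gamma\le1$. Positive constants $c,C$ depend only on $p,b,K_0$ and may change from line to line. All estimates are meant for sufficiently small $\eps$. A statement holds \emph{with high probability} (w.h.p.) if its failure probability decreases faster than every power of $N$. These bounds are uniform, so polynomially many such statements may be combined. I write $\eta=j^{3/4}L^2$.

\section{Results}

The first result describes the relaxation and the spike train of the population.

\medskip\noindent\textbf{Result 1.} \emph{For $N\ge2$ and $0<j<b-1$, the ordered potentials at the spike times have a unique stationary distribution, which is approached from every initial state. In the limit (\ref{limit}) there are deterministic numbers $h\in[cj,Cj]$ and $n_0\le CL/j$ with the following property. For every fixed $q$ and every initial state with all $x_i\le N$, w.h.p.}
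\begin{equation}\label{clock}
|t_{n+k}-t_n-kh|\le C\eta\,(1+kh)\qquad\text{for all } n_0\le n\le n+k\le N^q .
\end{equation}

The transient thus lasts at most $CL/K$ spikes per neuron. Afterwards the number of spikes in a window of fixed length fluctuates by at most $Cj^{-1/4}L^2$, far less than the Poisson value of order $j^{-1/2}$.

From now on the network is stationary. Let $T_n$ be the interspike interval of the neuron which fires at $t_n$, counted from that spike, and let $T=T_0$. Define
\begin{equation}\label{ou}
\mu=\frac{K}{\av T},\qquad \sigma^2=\frac{(1-p)j\mu}{2},\qquad
dU=(\mu-U)\,dt+\sqrt2\,\sigma\,dW ,
\end{equation}
where $W$ is a Wiener process. Let $H$ be the first passage time of $U$ from $b$ to $1$. If $U$ is reset after each passage, its stationary density on $x\ge1$ is \cite{brunel-hakim}
\begin{equation}\label{density}
P(x)=\frac1{\av H\sigma^2}\int_1^{\min(x,b)}\exp\frac{(s-\mu)^2-(x-\mu)^2}{2\sigma^2}\,ds .
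\end{equation}

\medskip\noindent\textbf{Result 2.} \emph{In the limit (\ref{limit}) one can construct independent copies $H_0,H_1,\dots$ of $H$, together with the network, such that}
\begin{equation}\label{exact}
\av{(T_n-H_n)^2}\le C\eps\,\Var H .
\end{equation}
\emph{At any given spike, w.h.p. the fraction of neurons with $x_i\ge y$ differs from $\int_y^\infty P$ by at most $C\eps$, simultaneously for all $y$.}
\medskip

The error in (\ref{exact}) is small compared to the width of the distribution, even when this width tends to zero. The variance in (\ref{ou}) is smaller by the factor $1-p$ than that of the Poisson input assumed in \cite{kinzel}. Only the transmission failures contribute to it.

To make this explicit, put $z=(1-\mu)/\sigma$, $z_b=(b-\mu)/\sigma$ and
\[
\phi_\lambda(u)=\int_0^\infty s^{\lambda-1}e^{-us-s^2/2}\,ds,\qquad R=\phi_1 .
\]
The classical first passage formulas \cite{darling} are
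\begin{equation}\label{laplace}
\av{e^{-\lambda H}}=\frac{\phi_\lambda(z_b)}{\phi_\lambda(z)}\quad(\lambda>0),\qquad \av H=\int_z^{z_b}R(u)\,du .
\end{equation}
The function $G(z)=\lim_{y\to\infty}(\int_z^yR-\ln y)$ decreases from $+\infty$ to $-\infty$. Finally, let
\begin{equation}\label{ell}
\ell=\ln\left[(b-1)\sqrt{\frac{2}{(1-p)j}}\,\right].
\end{equation}
This is the time which the distance between reset and threshold needs to decay to the size of the noise.

\medskip\noindent\textbf{Result 3.} \emph{In the limit (\ref{limit}) the coefficient of variation of the interspike intervals is}
\begin{equation}\label{cv}
CV=\max\left(0,\,1-\frac{\ell}{K}\right)+o(1).
\end{equation}
\emph{There are three regimes.}
\begin{itemize}
\item[(a)] \emph{If $K-\ell\to-\infty$, the standardized interval is asymptotically Gaussian. Let $\mu_0\in(0,1)$ solve $K/\mu_0=\ln[(b-\mu_0)/(1-\mu_0)]$. Then $\av T-K/\mu_0\to0$ and}
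\begin{equation}\label{var}
\Var T\sim\frac{(1-p)j\mu_0}{2}\left[\frac1{(1-\mu_0)^2}-\frac1{(b-\mu_0)^2}\right]\to0 .
\end{equation}
\item[(b)] \emph{If $K-\ell\to s\in\mathbb R$, then $T-\ell$ converges in distribution. The limit has the Laplace transform $\Gamma(\lambda)/\phi_\lambda(z_s)$, where $G(z_s)=s$.}
\item[(c)] \emph{If $K-\ell\to+\infty$, then $(T-\ell)/(K-\ell)$ converges in distribution to an exponential variable of mean one.}
\end{itemize}

At fixed $K$ the coefficient of variation therefore vanishes as $N^{-1/2}$. For $K=\kappa\ln N$ it tends to $\max(0,1-1/(2\kappa))$. For $J\propto N^{-\gamma}$ with $\gamma<1$ it tends to one, and the intervals become those of a Poisson process.

The same transition appears in the membrane potentials.

\medskip\noindent\textbf{Result 4.} \emph{Fix $\Delta\in(0,b-1)$ and $M>0$. In the limit (\ref{limit}), w.h.p. the fraction of neurons within the distance $\Delta$ of the threshold is}
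\begin{equation}\label{attention}
1-\frac{\mu}{K}\ln\frac{b-\mu}{1+\Delta-\mu}+o(1),
\end{equation}
\emph{which tends to one if and only if $K\to\infty$. The fraction with $|x_i-\mu|\le M\sigma$ is}
\begin{equation}\label{condensate}
\max\left(0,\,1-\frac\ell K\right)\int_{-M}^Me^{-u^2/2}\frac{du}{\sqrt{2\pi}}+o(1).
\end{equation}

Eq.~(\ref{attention}) is the fraction which an excitatory pulse of size $\Delta$ carries across the threshold. Eq.~(\ref{condensate}) describes a condensate of width $\sigma$, whose weight equals the coefficient of variation.

These formulas may be compared with the simulations published in \cite{kinzel}. For large $z_b$, expanding (\ref{laplace}) to second order in $\lambda$ gives
\begin{align*}
\av H&\simeq\ln z_b+\tfrac12(\gamma_E+\ln2)+\textstyle\sum_{n\ge1}c_n,\qquad
c_n=\dfrac{(-\sqrt2z)^n\,\Gamma(n/2)}{2\,n!},\\
\Var H&\simeq\tfrac{\pi^2}8+\textstyle\big(\sum_{n\ge1} c_n\big)^2-\sum_{n\ge1} c_n[\psi(n/2)+\gamma_E],
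\end{align*}
with Euler's constant $\gamma_E$ and the digamma function $\psi$. For the parameters of \cite{kinzel}, the equation $K/\mu=\av H$ gives $z=-1.082$ and $\ln z_b=6.732$, and the two sums are $2.394$ and $-1.500$. The mean interval is then $97.6$ ms and its standard deviation $29.1$ ms. The simulations gave $97.6$ ms and $29.0$ ms, while the diffusion approximation of \cite{kinzel} gave a mean of $94.6$ ms. Note that $\eps$ is not small for these parameters, so this agreement is better than the error bounds guarantee.

\section{Analytic derivation}

The main task is to control the population spike train on a scale finer than $\sigma$. I first construct a reference network which is driven by a perfect clock and nearly satisfies the threshold condition. Then I show that the true network contracts towards it. After that, each neuron is a one-dimensional problem.

\subsection*{The stationary state}

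Order the neurons, $X_1\le\dots\le X_N$, and attach the transmissions to the ranks. Eq.~(\ref{step}) becomes
\[
X\mapsto\mathrm{sort}\,(bX_1,\,X_2+j\xi_2X_1,\dots,X_N+j\xi_NX_1).
\]
This map is continuous, homogeneous and order preserving. For two ordered vectors let $\alpha,\beta$ be the best constants in $\alpha X'\le X\le\beta X'$. Their Hilbert distance is $D=\ln(\beta/\alpha)$. It cannot increase if both receive the same transmissions.

The amplitudes obey $a_n\le a_{n+1}\le ba_n$. Among $N+1$ consecutive spikes some neuron fires twice, hence $a_{n+N}\ge ba_n$. Summing the received pulses gives
\begin{equation}\label{bounded}
x_i(n)\le x_i(0)\,b^{-\lfloor n/N\rfloor}+b+\frac{jNb}{b-1}.
\end{equation}
Thus every trajectory eventually stays in a fixed compact set, and by continuity a stationary distribution exists. In the limit (\ref{limit}), stationary states have $x_i\le N$, and trajectories which start with $x_i\le N$ keep $x_i\le2N$.

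Now consider a run of steps in which all transmissions succeed. The largest potential obeys $x_{\max}(n+1)\le\max(b,x_{\max}(n)+j)/(1+j)$. Since $j<b-1$, it is at most $b-j$ after a bounded number of steps and remains so. From then on the map is linear,
\[
X\mapsto(X_2+jX_1,\dots,X_N+jX_1,\,bX_1).
\]
Its matrix is irreducible and has a positive diagonal element. By the Perron--Frobenius theorem, a sufficiently long run brings all states of the compact set arbitrarily close in $D$. Such runs occur almost surely, so $D\to0$ for any two trajectories. This proves uniqueness and convergence.

A sufficiently long run of failures makes every neuron fire, because $a_n$ grows while the $X_i$ of silent neurons do not. In the stationary process, each gap $t_{n+1}-t_n$ is therefore covered by exactly $N$ interspike intervals. Since one interval begins at each spike,
\begin{equation}\label{little}
\av T=N\av{t_1-t_0}.
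\end{equation}

\subsection*{Independent particles}

Suppose that spikes arrive with a constant spacing $h$. A potential then performs the free motion $y\to e^{-h}(y+j\xi)$. After $k$ steps,
\begin{equation}\label{free}
y_k=m+(y_0-m)e^{-kh}+\zeta_k,\qquad m=\frac{pj}{e^h-1},
\end{equation}
where $\zeta_k=j\sum_{l<k}(\xi_l-p)e^{-(k-l)h}$. Hoeffding's inequality gives
\begin{equation}\label{hoeffding}
\mathrm{Prob}(|\zeta_k|\ge r)\le2\exp\left[-\frac{2r^2}{j^2\min(k,1/(2h))}\right].
\end{equation}
A \emph{particle} appears with age one at $be^{-h}$, moves freely, and dies at the first age $\Lambda$ at which its position is at most $1$. Its position never exceeds $b+j/h$. A run of failures kills it, so $\Lambda$ has an exponential tail.

I choose $h$ such that $\av\Lambda=N$. To see that this is possible, note that $\Lambda$ is nonincreasing in $h$. If $m=1+C\sqrt{jL}$ with large $C$, then (\ref{hoeffding}) bounds the probability of death at each age by $N^{-2}$, and $\av\Lambda>N$. If $h=Cj$ with large $C$, the position at age $N-1$ is at most $be^{-(N-1)h}+j/h<1$, because $K\ge K_0$, and $\av\Lambda<N$. In between, $\av\Lambda$ may jump across $N$. Its two one-sided limits correspond to killing or sparing a particle which lands exactly on $1$. In that case each particle chooses one of these two rules independently, with the probability which gives $\av\Lambda=N$. Hence
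\begin{equation}\label{hrange}
cj\le h\le Cj,\qquad c\le m\le1+C\sqrt{jL}.
\end{equation}

Let one particle appear at each step $n\in\mathbb Z$, and let $Y_n$ be the configuration of the living ones. Their number $|Y_n|$ is a sum of independent indicators, with mean $N-1$ and variance
\[
\Sigma=\sum_{k\ge1}\mathrm{Prob}(\Lambda>k)\,\mathrm{Prob}(\Lambda\le k)\le N .
\]
A better bound is needed when the drift at the threshold is large. Put $r=\sqrt j\,L$ and suppose $1-m>2r$. The mean path spends at most $Cr/((1-m)h)$ steps in $[1-r,1+r]$. By (\ref{hoeffding}), death before these ages, or survival beyond them, has probability at most $e^{-cL^2}$. The same bound holds for surviving any further block of $CL/h$ steps, from any position. All other ages therefore contribute a negligible amount, and
\begin{equation}\label{sigma}
\Sigma\le\frac{Cr}{(1-m)h}\qquad\text{if } 1-m>2r .
\end{equation}

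The difference $|Y_n|-|Y_0|$ equals $n$ minus the number of deaths in $(0,n]$. This number is a sum of independent indicators with mean $n$, and its variance is at most $\min(n,4\Sigma)$. Put
\[
n_1=\lceil3L^2/j\rceil,\qquad d=\big\lceil L^2+L\sqrt{\min(n_1,4\Sigma)}\,\big\rceil\le CL^2j^{-1/2}.
\]
By Bernstein's inequality, w.h.p. $\big||Y_n|-|Y_0|\big|\le d$ for $0\le n\le n_1$.

If the mean of a finite sum of independent indicators is an integer, it is also its most probable value \cite{darroch}. This extends to $|Y_0|$: replace the very old particles by a single indicator of the same mean and pass to the limit. With Chebyshev's inequality, the event $|Y_0|=N-1$ has probability at least $c/\sqrt N$. I condition on this event, which preserves all statements that hold w.h.p. Then w.h.p.
\begin{equation}\label{number}
\big||Y_n|-(N-1)\big|\le d\qquad(0\le n\le n_1).
\end{equation}

Finally, put $g=4d+1$, so that $gh\to0$. By (\ref{free}) and (\ref{hoeffding}), w.h.p. every stretch of $k\le g$ free steps considered below satisfies
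\begin{equation}\label{move}
|y_k-1-(y_0-1)e^{-kh}|\le\eta_0:=|1-m|gh+j\sqrt g\,L .
\end{equation}
Here $\eta_0\le C\eta$. For the second term this follows from the bound on $d$. The first term is at most $CjL^3$ if $|1-m|\le2r$. Otherwise (\ref{sigma}) applies and bounds it by $C(jL^2+j^{3/4}L^{3/2})$.

\subsection*{The reference network}

The reference network $X'$ has $N$ neurons and follows (\ref{step}) with the prescribed amplitude $a'_n=e^{nh}$. At each step its lowest neuron is reset, whether or not it is at the threshold. Let $x'=X'e^{-nh}$, and let $S_n$ be the $N-1$ positions $x'$ which remain at step $n$ when the lowest is taken out. I start from $S_0=Y_0$, so that always $x'\le b+j/h\le C$.

Both $S$ and $Y$ evolve by a free step, the insertion of a particle at $be^{-h}$, and the removal of some of the lowest particles. Let $F_S(y)$ and $F_Y(y)$ count the particles at or above $y$. As long as (\ref{number}) holds, each of the inequalities
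\begin{equation}\label{counting}
F_S\ge F_Y-d,\qquad F_Y\ge F_S-d
\end{equation}
can be maintained by its own coupling. Indeed, the first says that the $k$-th highest particle of $S$ is not below the $(k+d)$-th highest of $Y$. Give these two the same transmission, for every $k$. The free step and the insertion preserve the inequality. The removal replaces $F_S$ by $\min(F_S,N-1)$ and $F_Y$ by $\min(F_Y,|Y_{n+1}|)$, which preserves it by (\ref{number}). The second inequality is symmetric. The two couplings are used only to derive statements about $S$, whose law is the same in both.

I claim that w.h.p.
\begin{equation}\label{edge}
|\min_ix'_i(n)-1|\le2\eta_0\qquad(g\le n\le n_1-g).
\end{equation}
In the first coupling, at most $2d$ particles of $S_{n-g}$ lie below $1$. Suppose that the $g$ particles removed in $(n-g,n]$ were all below $1-\eta_0$ at their removal. Particles inserted during these steps are still close to $b$. So the removed ones all belonged to $S_{n-g}$, and by (\ref{move}) they were below $1$ then. This contradicts $g>2d$. Hence at one of these steps all positions were at least $1-\eta_0$, and (\ref{move}) gives the lower bound in (\ref{edge}).

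In the second coupling, (\ref{number}) implies that at least $g-2d=2d+1$ particles of $Y_n$ die during the next $g$ steps. By (\ref{move}) they lie below $1+2\eta_0$ at step $n$. Therefore
\[
F_S(1+2\eta_0)\le(N-1+d)-(2d+1)+d=N-2,
\]
which gives the upper bound.

Counting steps from $g$ on, I have obtained a reference network which w.h.p. satisfies, for at least $L^2/j$ steps,
\begin{equation}\label{reference}
e^{-\eta_1}a'_n\le\min X'\le e^{\eta_1}a'_n,\qquad\max X'\le Ca'_n,\qquad\eta_1=3\eta_0\le C\eta .
\end{equation}

\subsection*{Contraction}

Divide the steps into rounds of length $2w$. Here $w=\lfloor c/j\rfloor$, with $c$ so small that $2wj\le1/2$ and $e^{2wh}\le b^{1/4}$. I show that the true network $X$ can be coupled to $X'$ such that, w.h.p., one round changes their distance according to
\begin{equation}\label{contraction}
D_{\rm new}\le D-c\min(1,D)+C\eta .
\end{equation}
Number the steps of the round from $0$, normalize $a'_0=1$, and put $\rho_n=a_n/a'_n$. At step $0$, pair the neurons of the two networks by rank, so that $\alpha X'\le X\le\beta X'$.

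I use two auxiliary vectors. The vector $A$ has the resets and transmissions of $X'$, but the amplitudes $a_n$, and it starts from the values of the partners in $X$. The vector $B$ has the resets and transmissions of $X$, but the amplitudes $a'_n$, and it starts from the values of the partners in $X'$. The coupling maintains
\begin{equation}\label{shadow}
X_i\ge A_k,\qquad X'_k\ge B_i\qquad\text{for every pair }(i,k).
\end{equation}
To achieve this, let $i$ be lowest in $X$ and $k$ lowest in $X'$. If they belong to different pairs $(i,\tilde k)$ and $(\tilde\imath,k)$, replace these by $(i,k)$ and $(\tilde\imath,\tilde k)$. The second new pair satisfies (\ref{shadow}), because
\[
X_{\tilde\imath}\ge X_i\ge A_{\tilde k},\qquad X'_{\tilde k}\ge X'_k\ge B_{\tilde\imath}.
\]
The first is reset and then satisfies it with equality. After this exchange, each pair receives one common, fresh transmission. This preserves (\ref{shadow}), and each network has its correct law. Let $\xi$ and $\xi'$ denote the transmissions of $X$ and $X'$.

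By (\ref{shadow}), $a_n\ge\min_k A_k$. If the minimizing neuron has been reset in this round, then $A_k\ge ba_0\ge\sqrt b\,\alpha a'_n$. If not, then $A_k-\lambda X'_k\ge j\sum_{l<n}\xi'_{k,l}(\rho_l-\lambda)a'_l$ for every $0<\lambda\le\alpha$. With (\ref{reference}), for $0\le n\le2w$,
\begin{equation}\label{lower}
\rho_n\ge\min\Big\{\sqrt b\,\alpha,\ \lambda e^{-\eta_1}+\min_k\,j\sum_{l<n}\xi'_{k,l}(\rho_l-\lambda)e^{-(n-l)h}\Big\}.
\end{equation}
Likewise $\min_i B_i\le\min X'\le e^{\eta_1}a'_n<b$, so the neuron $i$ which minimizes $B$ has not been reset. For $\lambda\ge\beta$ it satisfies $a_n\le X_i\le\lambda B_i-j\sum_{l<n}\xi_{i,l}(\lambda-\rho_l)a'_l$. Hence
\begin{equation}\label{upper}
\rho_n\le\lambda e^{\eta_1}-\min_i\,j\sum_{l<n}\xi_{i,l}(\lambda-\rho_l)e^{-(n-l)h}.
\end{equation}
Take $\lambda=\alpha$ in (\ref{lower}) and $\lambda=\beta$ in (\ref{upper}). Since $2wj\le1/2$, induction on $n$ gives
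\begin{equation}\label{trap}
\alpha':=\alpha(1-2\eta_1)\le\rho_n\le\beta':=\beta(1+4\eta_1).
\end{equation}
All contributions to $A-\alpha'X'$ and to $\beta'B-X$, from initial values, resets and pulses, are therefore nonnegative. By (\ref{shadow}), $\alpha'X'_k\le X_i\le\beta'X'_k$ for all pairs at the end of the round. Sorting preserves such inequalities, so $D_{\rm new}\le D+7\eta_1$. This proves (\ref{contraction}) if $D\le C\eta_1$. Assume from now on that $D\ge C\eta_1$, with $C$ sufficiently large.

Let $u_l=(\rho_l-\alpha')/(\beta'-\alpha')$, cut off to $[0,1]$ in case (\ref{reference}) fails. It is known before the transmissions of step $l$ are drawn. Since $w\ge L^2$, Azuma's inequality shows that w.h.p., for all neurons,
\[
\sum_{l<w}\xi'_{k,l}u_l\ge p\sum_{l<w}u_l-\frac{pw}4,\qquad
\sum_{l<w}\xi_{i,l}(1-u_l)\ge p\sum_{l<w}(1-u_l)-\frac{pw}4 .
\]
Also w.h.p., every neuron of either network has at least $pw/2$ successful transmissions in the second half of the round.

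Suppose first that $\sum_{l<w}u_l\ge w/2$. For $n\ge w$ the pulse term in (\ref{lower}), with $\lambda=\alpha'$, is at least $c(\beta'-\alpha')$. Thus $\rho_n-\alpha'\ge c\alpha'\min(1,D)$ throughout the second half. In that half each reference neuron is either reset or receives at least $pw/2$ pulses. In both cases it ends with $A_k-\alpha'X'_k\ge c\alpha'\min(1,D)$. Since $X'_k\le C$, the lower constant improves to $\alpha'[1+c\min(1,D)]$.

Otherwise $\sum_{l<w}(1-u_l)\ge w/2$. Then (\ref{upper}) with $\lambda=\beta'$ gives $\beta'-\rho_n\ge c\beta'\min(1,D)$ throughout the second half. In the same way each neuron ends with $\beta'B_i-X_i\ge c\beta'\min(1,D)$. Since $B_i\le X'_k\le C$ for its partner $k$, the upper constant improves to $\beta'[1-c\min(1,D)]$. This proves (\ref{contraction}).

An initial state with $x_i\le2N$ has $D\le CL$. After $CL$ rounds, that is after $n_0\le CL/j$ steps, w.h.p. $D\le C\eta$. The ordered potentials $x$ and $x'$ then differ by at most $C\eta$, and in particular all $x_i\le C$. By (\ref{trap}), $\ln\rho_n=t_n-nh+\mathrm{const}$ varies by at most $C\eta$ during the next round. Because of (\ref{bounded}), this argument can be started from every spike, each time with a new reference network. Adding the errors of consecutive rounds, and using $wh\ge c$, gives (\ref{clock}). Result 1 is proved.

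In the stationary state (\ref{clock}) holds from $n=0$ on. Since always $t_{n+1}-t_n\le\ln b$, Eqs.~(\ref{little}) and (\ref{hrange}) yield
\begin{equation}\label{mu}
\av T=Nh\,[1+O(\eta)],\qquad\mu=m+O(\eta),\qquad c\le\mu\le1+C\sqrt{jL}.
\end{equation}

\subsection*{First passage times}

The function $\phi_\lambda$ solves $\phi''-u\phi'=\lambda\phi$. Expanding the Riccati equation for $\phi'/\phi$ in powers of $\lambda$, one finds from (\ref{laplace}) that the $k$-th cumulant of $H$ is $\int_z^{z_b}v_k$, where $v_1=R$ and
\[
v_k(u)=e^{u^2/2}\int_u^\infty e^{-s^2/2}\sum_{i=1}^{k-1}\binom ki\,v_i(s)\,v_{k-i}(s)\,ds .
\]
Since $R(u)=e^{u^2/2}\int_u^\infty e^{-s^2/2}ds$ decreases, induction gives $0<v_k\le C_kR^{2k-1}$. Evaluating the integrals at their dominant end point gives
\begin{equation}\label{asymptotics}
\begin{aligned}
&R=u^{-1}+O(u^{-3}),&&v_2\sim2u^{-3}&&(u\to+\infty),\\
&R\sim\sqrt{2\pi}\,e^{u^2/2},&&v_k\sim k!\,R^k/|u|^{k-1}&&(u\to-\infty).
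\end{aligned}
\end{equation}
By (\ref{mu}), $\sigma$ is of order $\sqrt j$, $z\le C/\sqrt j$ and $\omega:=1+\max(0,-z)\le C\sqrt L$. Moreover $z_b\to\infty$ and $z_b\ge bz$. Integrating (\ref{asymptotics}) shows that the standard deviation $s_H$ of $H$ lies between two constant multiples of $R(z)/\omega$, and that
\begin{equation}\label{sizes}
v_2(z)\le C\omega s_H^2,\qquad s_H\ge c\sqrt j,\qquad c\,(1+s_H)\le\av H\le C(L+s_H).
\end{equation}

Let $H_+\le H\le H_-$ be the passage times of $U$ to the levels $1+C\eta$, $1$ and $1-C\eta$. In units of $\sigma$ the shift is $\delta=C\eta/\sigma$, and $\delta\omega\le C\eps$. By (\ref{asymptotics}), $R$ and $v_2$ change by bounded factors on $[z-\delta,z+\delta]$. Now $H_--H_+$ is the passage time across this interval. Its mean is at most $C\delta R(z)$ and its variance at most $C\delta v_2(z)$, hence
\begin{equation}\label{gap}
\av{H_--H_+}\le C\eps\,s_H,\qquad\av{(H_--H_+)^2}\le C\eps\,s_H^2 .
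\end{equation}
Furthermore $R(z-\delta)\le N^C$. The first four moments of the passage time from any bounded starting point to $1-C\eta$ are therefore at most $N^C$.

\subsection*{A single neuron}

As long as a neuron does not fire, its potential is
\[
x(n+k)=x(n)\,e^{-(t_{n+k}-t_n)}+j\sum_{l<k}\xi_{n+l}\,e^{-(t_{n+k}-t_{n+l})}.
\]
If it was reset at spike $n$, then $x(n)$ is replaced by $b$ and the term $l=0$ is absent. Under (\ref{clock}), each exponential differs from its value $e^{-s}$, $s=(k-l)h$, by at most $C\eta e^{-s/2}$. For $x(n)\le C$ the potential therefore stays within $C\eta$ of the free motion $y_k$ with the same transmissions.

I now use the theorem of Koml\'os, Major and Tusn\'ady \cite{kmt}. The first $n$ partial sums of independent, identically distributed, bounded, standardized variables can be coupled to a Wiener process such that their maximal distance exceeds $C\ln n+s$ with probability at most $Ce^{-cs}$. Take $n=N^q$ and $s=L^2$. Summation by parts in (\ref{free}) shows that, w.h.p., $y_k$ stays within $CjL^2$ of an Ornstein--Uhlenbeck process at time $kh$. This process has centre $m$ and squared noise amplitude $j^2p(1-p)/h$, and during one step it moves by at most $CjL$, w.h.p. By (\ref{mu}) the two parameters are $\mu+O(\eta)$ and $2\sigma^2[1+O(\eta)]$. Hence, w.h.p.,
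\begin{equation}\label{track}
|x(n+k)-U(t)|\le C\eta,\qquad|y_k-U(t)|\le C\eta\qquad\text{for }|t-kh|\le h,
\end{equation}
for all $k\le N^q$, in the first case up to the next spike of the neuron.

Let $\nu$ be the number of steps in the interval $T$. To bound its tail, start from any state with $x_i\le N$. After $n_0$ steps, w.h.p. all potentials are bounded and (\ref{track}) applies. The neuron must fire before $U$ falls below $1-C\eta$, which takes a mean time of at most $N^C$. For a sufficiently large fixed $q_0$, it therefore fires within $N^{q_0}$ steps with probability at least $1/2$. The Markov property gives $\mathrm{Prob}(\nu>kN^{q_0})\le2^{-k}$. The same argument applies to $\Lambda$. Thus $\nu,\Lambda\le N^{q_0+1}$ w.h.p., and $T\le\nu\ln b$, $\Lambda$ and $H_-$ have polynomially bounded fourth moments. By the Cauchy--Schwarz inequality, the exceptional events contribute less than any power of $1/N$ to the averages below.

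From (\ref{track}), with a suitable constant in the definition of $H_\pm$, one has $H_+\le\nu h\le H_-$. Together with (\ref{clock}),
\[
|T-H|\le H_--H_++C\eta\,(1+H_-).
\]
By (\ref{sizes}) and (\ref{gap}), the last term has a second moment of at most $C\eta^2(L^2+s_H^2)\le C\eps^2s_H^2$. With (\ref{gap}) this proves (\ref{exact}). To obtain independence, assign to each spike $n\ge0$ its own infinite sequence of transmissions, which the neuron just reset uses until it fires again. This does not change the law of the network. Each $H_n$ is constructed from its own sequence and its own auxiliary randomness.

It remains to treat the potentials. After $n_0$ steps the ordered $x_i$ are within $C\eta$ of those of the reference network. By (\ref{counting}) and Bernstein's inequality, w.h.p.
\[
|F_S(y)-\bar F(y)|\le d+L\sqrt N\le C\eps N
\]
on a grid of spacing $\eta$. Here $\bar F(y)$ is the unconditioned mean of $F_Y(y)$, which equals the mean number of steps that one particle spends at or above $y$ during its life. The mean time which $U$ spends above $y$ before $H$ is $\av H\int_y^\infty P$. From (\ref{track}), (\ref{gap}) and $H_+\le\Lambda h\le H_-$ it follows that $Nh=\av H[1+O(\eps)]$ and
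\[
\int_{y+C\eta}^\infty P-C\eps\le\frac{\bar F(y)}N\le\int_{y-C\eta}^\infty P+C\eps .
\]
With $x=\mu+\sigma u$, Eq.~(\ref{density}) reads
\begin{equation}\label{scaled}
\sigma P=\frac{e^{-u^2/2}}{\av H}\int_z^{\min(u,z_b)}e^{s^2/2}\,ds\qquad(u\ge z).
\end{equation}
The part $s<0$ of this integral is at most $C\int_z^0R\le C\av H$, and the part $s>0$ is at most $Ce^{u^2/2}$. Hence $P\le C/\sigma$, and a shift of $y$ by $C\eta$ costs at most $C\eta/\sigma\le C\eps$. This completes the proof of Result 2.

\subsection*{The three regimes}

By (\ref{exact}), $\Var T\sim s_H^2$, the standardized variables $T$ and $H$ have the same limits, and
\begin{equation}\label{self}
\frac K\mu=\av T=\ln z_b+G(z)+o(1+s_H).
\end{equation}
Here $\ln z_b=\ell+O(1)$, and $\ln z_b=\ell+o(1)$ if $\mu\to1$. After passing to a subsequence, $z$ has a limit in $[-\infty,\infty]$.

(a) Let $z\to+\infty$. Then $\mu<1$, $s_H\to0$ and $G(z)=-\ln z+o(1)$, so $K-\ell\to-\infty$. By (\ref{asymptotics}), $s_H^2\sim z^{-2}-z_b^{-2}$, which is of order $z^{-2}$. For $k\ge3$ the $k$-th cumulant is $O(z^{2-2k})=o(s_H^k)$, so the limit is Gaussian. Eq.~(\ref{self}) says that
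\[
f(\mu)=\ln\frac{b-\mu}{1-\mu}-\frac K\mu\to0 .
\]
Both terms of $f$ increase, $f(\mu_0)=0$ and $f'\ge(1-1/b)/(1-\mu)$. Hence $K/\mu-K/\mu_0\to0$ and $(1-\mu)/(1-\mu_0)\to1$. This gives (\ref{var}).

(b) Let $z$ converge to a finite value. Then $(\mu-1)\ell\to0$, and (\ref{self}) gives $K-\ell=G(z)+o(1)$. The mean and the variance of $H-\ell$ are bounded. Since $\phi_\lambda(z_b)\sim\Gamma(\lambda)z_b^{-\lambda}$, its Laplace transform converges for every $\lambda>0$ to the one stated.

(c) Let $z\to-\infty$. By (\ref{mu}), again $(\mu-1)\ell\to0$. By (\ref{asymptotics}), $G(z)\sim R(z)/|z|$, and for $k\ge2$ the $k$-th cumulant is asymptotic to $(k-1)!\,G(z)^k$. These are the cumulants of an exponential variable. Eq.~(\ref{self}) gives $K-\ell\sim G(z)\to+\infty$, which proves the exponential limit.

The three cases lead to mutually exclusive behaviours of $K-\ell$, so they are the three regimes of Result 3. In (a), $s_H\to0$ and $\av T\ge c$. In (b), $s_H$ is bounded and $\av T\to\infty$. In (c), $s_H\sim K-\ell$ and $\av T\sim K$. This proves (\ref{cv}).

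Result 4 follows from Result 2 and (\ref{scaled}). Uniformly on $[1+\Delta,b]$ one has $P(x)=1/[\av H(x-\mu)]+o(1)$, and the weight above $b$ vanishes. Since $\av H\sim K/\mu$, this gives (\ref{attention}). By (\ref{mu}), the coefficient of $1/K$ there lies between two positive constants. For $|u|\le M$ the density $\sigma P$ is eventually zero in case (a) and is $O(1/K)\to0$ in case (b). In case (c) the integral in (\ref{scaled}) is asymptotic to $G(z)/\sqrt{2\pi}\sim(K-\ell)/\sqrt{2\pi}$, which gives (\ref{condensate}).

\section{Discussion}

An inhibitory network with weak unreliable synapses relaxes to a unique stationary state in which the population fires almost periodically. The shared part of the input noise is suppressed, and each neuron is driven by its own transmission failures. For this reason the diffusion approximation is asymptotically exact, provided its variance contains the factor $1-p$.

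High attention and irregular firing are different properties. Almost all neurons gather near the threshold as soon as $K$ is large. Irregular firing requires in addition that the mean interval, which is close to $K$, exceeds the time $\ell$ needed to forget the reset. The remaining time $K-\ell$ is spent in the condensate, from which a neuron escapes at a constant rate.

This also explains the conclusion of \cite{kinzel} on infinite networks. The escape formula used there omits the time $\ell$, which diverges as $\frac12\ln N$. At fixed coupling, $\ell$ reaches $K$ at the size
\[
N_c=\frac{(1-p)\,K\,e^{2K}}{2p\,(b-1)^2}.
\]
For the parameters of \cite{kinzel} this is about $7\times10^6$. The simulated network of $10^4$ neurons was therefore on the irregular side. Since $N_c$ grows exponentially with $K$, the mechanism proposed in \cite{kinzel} works for very large networks at moderate coupling, and a logarithmic growth of the coupling is enough to preserve it in the limit.

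The powers of $j$ and $\ln N$ in the error bounds are probably not optimal, and the limit $N\to\infty$ at fixed $J$ is not covered. The proof uses identical neurons and instantaneous pulses in an essential way. With delays, inhibition can produce oscillations and clusters \cite{brunel-hakim,friedrich}. It remains open how much delay or heterogeneity the transition tolerates.

\begin{thebibliography}{99}

\bibitem{bhattacharya} Bhattacharya D (2026) Global contraction and relaxation in inhibitory noisy integrate-and-fire networks, arXiv:2612.15302

\bibitem{birkhoff} Birkhoff G (1957) Extensions of Jentzsch's theorem, Trans. Amer. Math. Soc. 85: 219--227

\bibitem{brunel-hakim} Brunel N and Hakim V (1999) Fast global oscillations in networks of integrate-and-fire neurons with low firing rates, Neural Comp. 11: 1621--1671

\bibitem{carinci} Carinci G, De Masi A, Giardin\`a C and Presutti E (2016) Free boundary problems in PDEs and particle systems, Springer, arXiv:1607.08124

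\bibitem{flux} Convergence to equilibrium in the nonlinear noisy leaky integrate-and-fire model: relaxed flux integrals (2026), arXiv:2612.25111

\bibitem{darling} Darling DA and Siegert AJF (1953) The first passage problem for a continuous Markov process, Ann. Math. Statist. 24: 624--639

\bibitem{darroch} Darroch JN (1964) On the distribution of the number of successes in independent trials, Ann. Math. Statist. 35: 1317--1321

\bibitem{delarue} Delarue F, Inglis J, Rubenthaler S and Tanr\'e E (2015) Particle systems with a singular mean-field self-excitation. Application to neuronal networks, Stoch. Proc. Appl. 125: 2451--2492

\bibitem{friedrich} Friedrich J and Kinzel W (2009) Dynamics of recurrent neural networks with delayed unreliable synapses: metastable clustering, J. Comput. Neurosci. 27: 65--80

\bibitem{hambly} Hambly B, Petronilia A, Reisinger C and S{\o}jmark A (2026) A stochastic Fokker--Planck equation for the mean-field limit of a population of noisy integrate-and-fire neurons, arXiv:2607.11685

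\bibitem{kestler} Kestler J and Kinzel W (2006) Multifractal distribution of spike intervals for two neurons coupled by unreliable pulses, J. Phys. A 39: L461--L466

\bibitem{kinzel} Kinzel W (2007) On the stationary state of a network of inhibitory spiking neurons, arXiv:cond-mat/0703178

\bibitem{kmt} Koml\'os J, Major P and Tusn\'ady G (1975, 1976) An approximation of partial sums of independent RV's and the sample DF, I and II, Z. Wahrsch. Verw. Gebiete 32: 111--131 and 34: 33--58

\bibitem{maclaurin} MacLaurin J and Vilanova P (2024) The hydrodynamic limit of neural networks with balanced excitation and inhibition, arXiv:2412.17273

\bibitem{mar} Mar DJ, Chow CC, Gerstner W, Adams RW and Collins JJ (1999) Noise shaping in populations of coupled model neurons, Proc. Natl. Acad. Sci. USA 96: 10450--10455

\bibitem{mauroy} Mauroy A and Sepulchre R (2008) Clustering behaviors in networks of integrate-and-fire oscillators, Chaos 18: 037122

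\bibitem{moreno} Moreno-Bote R (2014) Poisson-like spiking in circuits with probabilistic synapses, PLoS Comput. Biol. 10: e1003522

\bibitem{quininao} Qui\~ninao C and Touboul J (2025) Balanced dynamics in strongly coupled networks, arXiv:2501.11769

\bibitem{tetzlaff} Tetzlaff T, Helias M, Einevoll GT and Diesmann M (2012) Decorrelation of neural-network activity by inhibitory feedback, PLoS Comput. Biol. 8: e1002596

\bibitem{vreeswijk} van Vreeswijk C and Sompolinsky H (1996) Chaos in neuronal networks with balanced excitatory and inhibitory activity, Science 274: 1724--1726

\end{thebibliography}
\end{document}
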